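# Multiplicative reverse triangle inequalities for Riesz potentials of every order, and an extremal property of the ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pritsker, Saff and Wise proved a reverse triangle inequality with a sharp additive constant for Riesz potentials of order $0<\alpha\le2$ in $\mathbb R^N$. We replace it by a strictly stronger multiplicative inequality, which is optimal at every level of the total potential. We then remove the restriction $\alpha\le 2$ and characterize the best multiplicative and additive constants for all $0<\alpha<N$. Finally, we prove that the best Newtonian multiplicative constant is at most $2^{2-N}$, with equality exactly when the convex hull of the set is a ball. This extends a planar theorem of Pritsker and Ruscheweyh to all dimensions.

## 1. Introduction

Let $N\ge2$, $0<\alpha<N$ and $s=N-\alpha$. A *measure* is a finite positive Borel measure with compact support in $\mathbb R^N$, and $|\nu|$ denotes its mass. Put
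$$U^\nu(x)=\int|x-y|^{-s}\,d\nu(y),\qquad I(\nu)=\int U^\nu\,d\nu .$$
Let $E\subset\mathbb R^N$ be a compact set with finite minimal energy $W=W(E)$. Let $\mu$ be its equilibrium probability measure, and put $\gamma=\mu/W$.

For measures $\nu_1,\dots,\nu_m$, located anywhere in $\mathbb R^N$ and possibly zero, write
$$\nu=\sum_k\nu_k,\qquad S=\sum_k\inf_E U^{\nu_k},\qquad T=\inf_E U^\nu .$$
Trivially $S\le T$. A reverse triangle inequality bounds $S$ from below in terms of $T$. We take $2\le m\le\infty$, where $m=\infty$ means that any finite number of summands is allowed.

For a compact set $A$ with at least two points, let
$$d_A(x)=\max_{c\in A}|x-c|,\qquad f_A=d_A^{-s}.$$
The function $f_A$ is positive, bounded and continuous. For finite $m$, let $\mathcal A_m$ be the family of sets $A\subset E$ with $2\le\#A\le m$. Let $\mathcal A_\infty=\{E\}$. Define
$$L_m=L_m(E)=\inf_{A\in\mathcal A_m}\int f_A\,d\gamma .$$
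Taking increasing finite sets with union dense in $E$ shows that $L_m\downarrow L_\infty$.

### Known results

Pritsker, Saff and Wise [PSW, Theorem 2.3] proved that for $0<\alpha\le2$ and $|\nu|=1$,
$$S\ \ge\ T-(1-L_m)W, \tag{1}$$
and that the additive constant is best possible. To my knowledge, (1) has not been improved, nor extended to $\alpha>2$.

The analogous results for planar logarithmic potentials are due to Pritsker and Saff [PS], and those for Green potentials to Pritsker [P]. In the logarithmic case, Pritsker and Ruscheweyh [PR, Theorem 2.5] proved that the constant for $m=\infty$ is most favorable for a disk; see also [PS, Corollary 2.2]. I know of no corresponding result in higher dimensions.

### New results

**Theorem 1.** *Let $0<\alpha\le2$.*

*(a) We have $0<L_m<1$, and for all measures $\nu_1,\dots,\nu_m$,*
$$S\ \ge\ L_m\,T. \tag{2}$$
*This is optimal at every level: for each $t\in(0,W)$,*
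$$\inf\{S:\ |\nu|=1,\ T\ge t\}=L_m\,t. \tag{3}$$

*(b) Given the $\nu_k$, there are measures $\pi_k$ with $\sum_k\pi_k=T\gamma$, $|\pi_k|\le|\nu_k|$ and $U^{\pi_k}\le U^{\nu_k}$ on $\mathbb R^N$.*

If $\alpha\le2$ and $|\nu|=1$, then $T\le\int U^\mu d\nu\le W$. The right side of (2) exceeds that of (1) by $(1-L_m)(W-T)$. So (2) implies (1), and is strictly stronger unless $T=W$. Inequality (1) gives no information when $T\le(1-L_m)W$, whereas (2) always does.

For example, take the unit ball in $\mathbb R^3$ with $\alpha=2$ and $m=\infty$, so that $0<T\le1$. Then (1) reads $S\ge T-\frac12$, and (2) reads $S\ge\frac12T$.

Part (b) gives sharp bounds when the individual masses $|\nu_k|$ are prescribed; see Section 5.

For general $\alpha$, let $\Lambda_m$ be the largest constant such that $S\ge\Lambda_mT$ always holds. Let $C_m$ be the largest constant such that $S\ge T+C_m$ whenever $|\nu|=1$.

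**Theorem 2.** *Let $0<\alpha<N$.*

*(a) With $\lambda$ ranging over measures on $E$,*
$$\Lambda_m=\inf_{A\in\mathcal A_m}\max\{|\lambda|:\ U^\lambda\le f_A\text{ on }\mathbb R^N\},\qquad C_m=\inf_{A\in\mathcal A_m}\ \max_{|\lambda|=1}\ \inf_{\mathbb R^N}\,(f_A-U^\lambda).$$

*(b) Both inequalities are nontrivial for every $E$ with $W<\infty$:*
$$\frac{1}{(2\operatorname{diam}E)^{s}\,W}\le\Lambda_m\le L_m,\qquad -2^sW\le C_m\le-(1-L_m)W .$$

*(c) If $E$ lies in a $d$-dimensional affine subspace or a $d$-dimensional sphere with $s<d\le s+2$, then $\Lambda_m=L_m$ for all $m$. This includes subsets of $S^{N-1}$ when $1<\alpha\le3$. If $E$ is an $(N-1)$-sphere and $1<\alpha<N$, or a ball and $2\le\alpha<N$, then*
$$\Lambda_\infty=L_\infty=\frac{2^{2-N}\sqrt\pi\;\Gamma\!\left(\frac{N+\alpha-2}{2}\right)}{\Gamma\!\left(\frac N2\right)\Gamma\!\left(\frac{\alpha-1}{2}\right)} .$$

*(d) For every $\alpha\in(2,N)$ there is a set $E$ for which (1) and (2) both fail for all $m$.*

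Thus $\alpha\le2$ is exactly the range in which the constants in (a) reduce, for all sets, to those in (1) and (2).

The constant $L_\infty$ is invariant under similarities, so one can ask which shape gives the strongest inequality.

**Theorem 3.** *Let $N\ge3$ and $0<\alpha\le2$. Then*
$$\Lambda_\infty=\int d_E^{\alpha-N}\,d\gamma\ \le\ 2^{\alpha-N}.$$
*Equality holds if and only if $\alpha=2$ and $\partial B\subset E\subset B$ for a closed ball $B$.*

In particular, among sets of given Newtonian capacity, the ball has the largest additive constant in (1) for $m=\infty$. Since $d_E\le\operatorname{diam}E$ on $E$, the case $\alpha=2$ also strengthens Szegő's isodiametric inequality $1/W\le(\operatorname{diam}E/2)^{N-2}$; see [CL] for its history. For $\alpha<2$, I do not determine the supremum of $\Lambda_\infty$ over all sets.

## 2. Standard tools

We use the following facts. See [L, Chapters I and II] for the potential theory.

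**(G) The Gauss variational problem.** Let $F$ be compact with $W(F)<\infty$, and let $f\ge0$ be continuous on $F$. There is a measure $\lambda$ on $F$ of finite energy such that
$$U^\lambda\le f\ \text{ on }\operatorname{supp}\lambda,\qquad \int U^\lambda d\eta\ge\int f\,d\eta\ \text{ for all $\eta$ on $F$ with }I(\eta)<\infty .$$
These are the first variation conditions for a minimizer of $I(\lambda)-2\int f\,d\lambda$. For $F=E$ and $f=1$ the minimizer is $\gamma$. In particular, $U^\gamma\le1$ on $\operatorname{supp}\gamma$.

**(F) Frostman's maximum principle** [L, Theorem 1.10]. Let $\rho$ be supported in a $d$-dimensional affine subspace, where $s<d\le s+2$. If $U^\rho\le1$ on $\operatorname{supp}\rho$, then $U^\rho\le1$ on $\mathbb R^N$.

The classical statement gives the bound on the subspace (a line can be placed in a plane). It extends to $\mathbb R^N$ because orthogonal projection onto the subspace does not decrease $U^\rho$.

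**(D) The domination principle** [L, Theorems 1.27 and 1.29]. Let $\alpha\le2$ and $I(\lambda)<\infty$. If $U^\lambda\le U^\eta$ on $\operatorname{supp}\lambda$ for some measure $\eta$, then $U^\lambda\le U^\eta$ on $\mathbb R^N$.

**(Fe) Fekete points.** The normalized counting measures $\tau_n$ of minimal-energy $n$-point subsets of $E$ satisfy $\tau_n\to\mu$ weak\* and
$$\liminf_{n\to\infty}\ \inf_EU^{\tau_n}\ge W.$$
Indeed, let $\binom n2e_n$ be the minimal $n$-point energy. It is classical that $e_n\uparrow W$ and $\tau_n\to\mu$ [L, pp. 160–162]. Adding a point $x\in E$, as in [PSW, Lemma 4.1], gives
$$nU^{\tau_n}(x)\ge\tbinom{n+1}2e_{n+1}-\tbinom n2e_n\ge ne_n.$$

**(K) Kneser's minimax theorem** [K]. Let $X$ be compact and convex, and let $Y$ be convex. Let $\Phi:X\times Y\to\mathbb R$ be affine in each variable and continuous in the first. Then $\min_X\sup_Y\Phi=\sup_Y\min_X\Phi$.

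Let $\mathcal N$ be the convex cone of measures with continuous, compactly supported densities. Their potentials are continuous, because $s<N$.

## 3. Proof of Theorem 2(a), (b) and (d)

The use of minimax duality in potential theory goes back to Fuglede [F].

**Lemma 4.** *Let $a>0$ and $b\in\mathbb R$. For $A\in\mathcal A_m$, consider the statement*
$$\int f_A\,d\nu\ \ge\ a\inf_EU^\nu+b|\nu|\quad\text{for every measure }\nu. \tag{4}$$

*(i) The inequality $S\ge aT+b|\nu|$ holds for all $m$-tuples if and only if (4) holds for all $A\in\mathcal A_m$.*

*(ii) For a given $A$, (4) holds if and only if some probability measure $\lambda$ on $E$ satisfies $aU^\lambda+b\le f_A$ on $\mathbb R^N$.*

*Proof.* (i) This step follows [PSW]. By lower semicontinuity, $U^{\nu_k}$ attains its infimum on $E$ at a point $c_k$. Choose $A\in\mathcal A_m$ containing all the $c_k$. Then $S=\sum_kU^{\nu_k}(c_k)\ge\int f_A\,d\nu$, so (4) is sufficient.

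Conversely, let $A=\{c_1,\dots,c_j\}$ with $j\le m$. Partition $\mathbb R^N$ into Borel sets $V_1,\dots,V_j$ such that $d_A(x)=|x-c_k|$ on $V_k$. Given $\nu$, put $\nu_k=\nu|_{V_k}$, and let any remaining summands be zero. Then
$$S\le\sum_kU^{\nu_k}(c_k)=\int f_A\,d\nu . \tag{5}$$
This proves necessity for finite $m$. For $m=\infty$, apply it to increasing finite sets with union dense in $E$, and use dominated convergence.

(ii) If such a $\lambda$ exists, integrate against $\nu$ and use
$$\int U^\lambda d\nu=\int U^\nu d\lambda\ge\inf_EU^\nu.$$

Conversely, assume (4). For probability measures $\lambda$ on $E$ and $\nu\in\mathcal N$, put
$$\Phi(\lambda,\nu)=\int(aU^\lambda+b-f_A)\,d\nu=a\int U^\nu d\lambda+\int(b-f_A)\,d\nu .$$
This is weak\* continuous in $\lambda$, and (4) gives $\min_\lambda\Phi(\lambda,\nu)\le0$ for each $\nu$. By (K), a single $\lambda$ satisfies $\Phi(\lambda,\nu)\le0$ for all $\nu\in\mathcal N$. The set $\{aU^\lambda+b>f_A\}$ is open by lower semicontinuity, so it must be empty. ∎

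The lemma does not use $W<\infty$. If $E$ has at least two points and $W=\infty$, no probability measure on $E$ has bounded potential. Hence no inequality $S\ge aT+b|\nu|$ with $a>0$ holds, and the hypothesis $W<\infty$ is necessary.

**Proof of (b).** Given $x\in\mathbb R^N$, let $x'$ be a nearest point of $\operatorname{supp}\gamma$. For $y\in\operatorname{supp}\gamma$ we have $|x'-y|\le2|x-y|$. Hence $U^\gamma(x)\le2^sU^\gamma(x')\le2^s$. It follows that $T\le\int U^\mu d\nu\le2^sW|\nu|$, and so $C_m\ge-2^sW$.

For $z\in E$, Ptolemy's inequality gives
$$|x-z|\,|x'-y|\le|x-x'|\,|y-z|+|x-y|\,|x'-z|\le2(\operatorname{diam}E)\,|x-y| .$$
Take $z$ farthest from $x$, raise to the power $-s$, and integrate in $y$. This gives
$$(2\operatorname{diam}E)^{-s}\,U^\gamma(x)\le f_E(x)\,U^\gamma(x')\le f_E(x)\le f_A(x)$$
for every $A\in\mathcal A_m$. Since $|\gamma|=1/W$, Lemma 4 yields the lower bound for $\Lambda_m$.

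Finally, suppose that $S\ge aT+b|\nu|$ always holds. Put $\nu=\tau_n$ in (4) and use (Fe). Taking the infimum over $A$ gives $aW+b\le L_mW$. The cases $b=0$ and $a=1$ are the two upper bounds. ∎

**Proof of (a).** Fix $A$. By the preceding proof, (4) holds for some $a>0$ when $b=0$, and for some $b$ when $a=1$. In each case the admissible values are bounded above and their supremum is admissible. Lemma 4(ii) identifies these two largest values with the two maxima in (a). Lemma 4(i) completes the proof. ∎

**Proof of (d).** Here $0<s<N-2$. Let $\omega$ be the uniform probability measure on the unit sphere. Its potential is radial, and equals $w:=I(\omega)$ on the sphere. Since
$$\Delta|x|^{-s}=s(s+2-N)|x|^{-s-2}<0,$$
the potential is strictly superharmonic in the open unit ball. Hence $w<U^\omega(0)=1$.

Let $|e|=1$, and let $E$ be the union of the closed balls of radius $\varepsilon$ centered at $\pm e$. Placing mass $\frac12$ uniformly on each boundary sphere gives
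$$W\le\tfrac12w\,\varepsilon^{-s}+O(1)\qquad(\varepsilon\to0).$$
Also $L_mW\ge(2+2\varepsilon)^{-s}$.

Take $\nu_1=\frac12\delta_e$, $\nu_2=\frac12\delta_{-e}$, and all other summands zero. Then $S=(2+\varepsilon)^{-s}$ and $T\ge\frac12\varepsilon^{-s}$. For small $\varepsilon$, uniformly in $m$,
$$\frac{S}{L_mT}\le w+o(1)<1,\qquad S-T<-W<-(1-L_m)W .$$
So (2) and (1) both fail. ∎

## 4. Proof of Theorem 2(c)

Let $M\supset E$ be a $d$-dimensional affine subspace or sphere, with $s<d\le s+2$.

**Lemma 5.** *Let $c\in M$, and let $\lambda$ be a measure on $M$ of finite energy. If $U^\lambda(x)\le|x-c|^{-s}$ on $\operatorname{supp}\lambda$, then the same inequality holds on $\mathbb R^N$.*

*Proof.* Assume $c=0$. Since $\lambda$ has no atoms, monotone convergence allows us to replace $\lambda$ by its restriction to $\{|y|\ge\varepsilon\}$.

The inversion $x^*=x/|x|^2$ maps $M\setminus\{0\}$ into a $d$-dimensional affine subspace. Let $\rho$ be the image of $|y|^{-s}d\lambda(y)$. The identity $|x^*-y^*|=|x-y|/(|x||y|)$ gives
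$$U^\rho(x^*)=|x|^sU^\lambda(x)\qquad(x\neq0).$$
Thus $U^\rho\le1$ on $\operatorname{supp}\rho$, and (F) gives $U^\rho\le1$ everywhere. ∎

**Step 1: $U^\gamma\le1$ on $M$.** For a subspace this is (F). Let $M$ be a sphere, and let $c\in M\setminus\operatorname{supp}\gamma$. Apply (G) on $\operatorname{supp}\gamma$ with $f=|\cdot-c|^{-s}$, and call the resulting measure $\eta$. By Lemma 5, $U^\eta\le|\cdot-c|^{-s}$ everywhere.

The uniform measure on $M$ has a constant potential on $M$, which is finite because $s<d$. Integrating the last inequality against it gives $|\eta|\le1$. Hence
$$U^\gamma(c)=\int f\,d\gamma\le\int U^\eta d\gamma=\int U^\gamma d\eta\le1 .$$

**Step 2: $\Lambda_m=L_m$.** Let $A\in\mathcal A_m$, and let $\lambda$ be given by (G) on $E$ with $f=f_A$. For every $c\in A$ we have $U^\lambda\le|\cdot-c|^{-s}$ on $\operatorname{supp}\lambda$, and hence everywhere by Lemma 5. So $U^\lambda\le f_A$ on $\mathbb R^N$. By Step 1,
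$$|\lambda|\ge\int U^\gamma d\lambda=\int U^\lambda d\gamma\ge\int f_A\,d\gamma . \tag{6}$$
Theorem 2(a) gives $\Lambda_m\ge L_m$, and Theorem 2(b) gives the reverse inequality.

**Step 3: spheres and balls.** Normalize the center to $0$ and the radius to $1$. In the stated ranges, the equilibrium measure is the uniform measure $\omega$ on the sphere, and
$$W=\frac{2^{\alpha-2}\,\Gamma(\frac N2)\,\Gamma(\frac{\alpha-1}2)}{\sqrt\pi\;\Gamma(\frac{N+\alpha-2}2)};$$
see [L, Chapter II]. Also $d_E(x)=1+|x|$, so $L_\infty=2^{-s}/W$.

For $|\xi|=|y|=1$ and $r\ge0$, the bound $|\xi-y|\le2$ gives
$$|r\xi-y|^2=(1-r)^2+r|\xi-y|^2\ge\tfrac14(1+r)^2|\xi-y|^2 .$$
Hence $U^\omega(r\xi)\le2^sW(1+r)^{-s}$. The measure $\lambda=L_\infty\omega$ therefore satisfies $U^\lambda\le f_E$. By Theorem 2(a) and (b), $\Lambda_\infty=L_\infty$. ∎

## 5. Proof of Theorem 1, and prescribed masses

**Proof of (a).** Inequality (2) is Theorem 2(c) with $M=\mathbb R^N$.

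Clearly $L_m>0$. Let $A=\{c,c'\}$ consist of two distinct points of $\operatorname{supp}\gamma$. Then $f_A\le|\cdot-c|^{-s}$, with strict inequality near $c$. Hence $L_m\le\int f_A\,d\gamma<U^\gamma(c)\le1$.

Since $L_m\downarrow L_\infty$, it suffices to prove (3) for finite $m$. The lower bound is (2). For the upper bound, put $p_n=t/\inf_EU^{\tau_n}$. By (Fe) and the bound $\inf_EU^{\tau_n}\le W$, we have $p_n\to t/W<1$. Choose points $z_n\to\infty$. For large $n$, the probability measure
$$\nu=p_n\tau_n+(1-p_n)\delta_{z_n}$$
has $T\ge t$. For any $A\in\mathcal A_m$, the splitting in (5) gives
$$S\le p_n\int f_A\,d\tau_n+f_A(z_n)\longrightarrow t\int f_A\,d\gamma .$$
Taking the infimum over $A$ proves (3). ∎

**Proof of (b).** This is an application of the classical Riesz decomposition property of cones of potentials. We give a direct proof.

Let $\eta_k\in\mathcal N$ and $f=\min_kU^{\eta_k}$, and let $\lambda$ be given by (G) on $E$. By (D), $U^\lambda\le f$ everywhere. As in (6), $|\lambda|\ge\int f\,d\gamma$. Therefore
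$$T\int f\,d\gamma\le\int U^\nu d\lambda\le\int f\,d\nu\le\sum_k\int U^{\eta_k}d\nu_k .$$
The left side is the minimum of $\sum_k\int U^{\eta_k}d\pi_k$ over the weak\* compact convex set of decompositions $\sum_k\pi_k=T\gamma$. By (K), a single decomposition satisfies
$$\sum_k\int(U^{\pi_k}-U^{\nu_k})\,d\eta_k\le0\qquad\text{for all choices of }\eta_k\in\mathcal N.$$
So $U^{\pi_k}\le U^{\nu_k}$ almost everywhere.

A Riesz potential is, at every point, the limit of its means over small balls. At points where it is infinite, this follows from lower semicontinuity. Elsewhere it follows from dominated convergence, since the ball means of the kernel are at most a constant times the kernel. Hence $U^{\pi_k}\le U^{\nu_k}$ everywhere. Multiplying by $|x|^s$ and letting $x\to\infty$ gives $|\pi_k|\le|\nu_k|$. ∎

**Corollary 6.** *Let $\alpha\le2$, and suppose that $U^\gamma=1$ on $E$. Let $\theta_1,\dots,\theta_m>0$ have sum $1$, and let $0<t\le W$. Then*
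$$\inf\{S:\ |\nu_k|=\theta_k,\ T\ge t\}=\inf\Big\{\sum_k\inf_EU^{\pi_k}:\ \sum_k\pi_k=t\gamma,\ |\pi_k|\le\theta_k\Big\}.$$

*Proof.* For "$\ge$", multiply the measures in Theorem 1(b) by $t/T$. For "$\le$", take $\nu_k=\pi_k+(\theta_k-|\pi_k|)\delta_z$ and let $z\to\infty$. ∎

**Example.** Let $E$ be the unit ball in $\mathbb R^3$, let $\alpha=m=2$, and let $|\nu_k|=\theta_k$ with $\theta_1+\theta_2=1$. Then
$$S\ge T+1-\sqrt{\theta_1}-\sqrt{\theta_2}. \tag{7}$$
Inequality (1) gives only the worst-case constant $1-\sqrt2$.

To prove (7), take $\pi_k$ from Theorem 1(b) and put $p_k=|\pi_k|$. Then $p_k\le\theta_k$ and $p_1+p_2=T$. By the minimum principle, $U^{\pi_k}$ attains its infimum on $E$ at a point $c$ of the unit sphere. Under $\gamma$, the quantity $|x-c|^2/4$ is uniformly distributed on $[0,1]$. Since $\pi_k\le T\gamma$,
$$U^{\pi_k}(c)\ge T\int_{1-p_k/T}^1\frac{dv}{2\sqrt v}=T-\sqrt{T(T-p_k)} .$$
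Summing gives $T-S\le\sum_k\big(\sqrt{p_k(p_1+p_2)}-p_k\big)$. The right side is nondecreasing in $p_1$ and $p_2$, which proves (7). Equality holds when $\gamma$ is split into two complementary spherical caps.

## 6. Proof of Theorem 3

Put $p=N-2$, so that $0<p\le s$. Let $K$ be the convex hull of $E$. Then $d_K=d_E$, and $\Omega=\mathbb R^N\setminus K$ is connected.

A measure of finite $s$-energy has finite Newtonian energy, so $K$ has positive Newtonian capacity. Let
$$u(x)=\int|x-y|^{-p}\,d\gamma_K(y)$$
be the *Newtonian* capacitary potential of $K$, whatever the value of $\alpha$. We need three of its properties.

- **Continuity.** For $x\in K$ and small $r$, the set $K\cap\overline B(x,r)$ contains a copy of $K$ scaled by $r/\operatorname{diam}K$. Its capacity is thus at least a constant times $r^p$, and $x$ is regular by Wiener's criterion. So $u$ is continuous on $\mathbb R^N$ and equals $1$ on $K$. On $\Omega$ it is harmonic, with $0<u<1$.
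- **No critical points in $\Omega$.** Given $x\in\Omega$, choose $v$ with $(x-y)\cdot v>0$ for all $y\in K$. Differentiating under the integral gives $\nabla u(x)\cdot v<0$.
- **Decay.** As $x\to\infty$, $|x|^pu(x)\to|\gamma_K|>0$.

Define
$$D(x)=\max\{|x-y|:\ u(y)\ge u(x)\},\qquad G=D^{-p}.$$
The sets $\{u\ge t\}$ with $t>0$ are compact and $u$ is continuous, so $D$ is upper semicontinuous. Also $D\ge d_E$, with equality on $K$. Hence $G$ is bounded and lower semicontinuous, and $G=d_E^{-p}$ on $K$.

As $x\to\infty$, the set $\{u\ge u(x)\}$ lies between the balls of radii $(1\pm o(1))|x|$ centered at the origin. Therefore
$$|x|^p\,G(x)\to2^{-p}. \tag{8}$$

### 6.1. The key proposition

**Proposition 7.** *The function $G$ is superharmonic in $\Omega$.*

The proof uses the device of Rosay and Rudin [RR] for moving two points while keeping them on a common level set; see also Weinkove [We, Lemma 2.1].

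*Proof.* Fix $x_0\in\Omega$, and let $y_0$ attain the maximum $D_0=D(x_0)$. Then $u(y_0)=u(x_0)$, since otherwise $y_0$ could be moved farther from $x_0$. In particular, $y_0\in\Omega$.

Put $e=(x_0-y_0)/D_0$. The set $\{u\ge u(y_0)\}$ lies in $\overline B(x_0,D_0)$, whose inward unit normal at $y_0$ is $e$. Hence
$$\nabla u(y_0)=|\nabla u(y_0)|\,e .$$
Define
$$n=-\frac{\nabla u(x_0)}{|\nabla u(x_0)|},\qquad\kappa=\frac{|\nabla u(x_0)|}{|\nabla u(y_0)|}>0 .$$
Choose a two-dimensional subspace containing $n$ and $e$. Let $Q$ be the rotation of this subspace that takes $n$ to $e$, extended by the identity on its orthogonal complement. Then
$$Q^{\mathsf T}e=n,\qquad\operatorname{tr}Q=N-2+2\,n\cdot e .$$

By the implicit function theorem, there is a smooth function $\psi$ near $x_0$, with $\psi(x_0)=0$, such that
$$Y(x)=y_0-\kappa Q(x-x_0)+\psi(x)\,e\qquad\text{satisfies}\qquad u(Y(x))=u(x).$$
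Taking the gradient of this identity at $x_0$ gives
$$|\nabla u(y_0)|\,\big(-\kappa n+\nabla\psi(x_0)\big)=-|\nabla u(x_0)|\,n,$$
so $\nabla\psi(x_0)=0$. Taking the Laplacian at $x_0$, and using that $Q$ is orthogonal, gives
$$\kappa^2\Delta u(y_0)+|\nabla u(y_0)|\,\Delta\psi(x_0)=\Delta u(x_0),$$
so $\Delta\psi(x_0)=0$.

Let $g(x)=|x-Y(x)|^{-p}$. By the definition of $D$,
$$g\ge G\ \text{ near }x_0,\qquad g(x_0)=G(x_0). \tag{9}$$
At $x_0$, the map $x\mapsto x-Y(x)$ has value $D_0e$, Jacobian $J=\mathrm{Id}+\kappa Q$, and zero Laplacian. The Hessian of $|z|^{-p}$ at $z=D_0e$ is $pD_0^{-N}(Nee^{\mathsf T}-\mathrm{Id})$. Hence
$$\Delta g(x_0)=pD_0^{-N}\big(N|J^{\mathsf T}e|^2-\operatorname{tr}J^{\mathsf T}J\big).$$
Here
$$|J^{\mathsf T}e|^2=1+\kappa^2+2\kappa\,n\cdot e,\qquad \operatorname{tr}J^{\mathsf T}J=N(1+\kappa^2)+2\kappa\,(N-2+2\,n\cdot e).$$
Substituting, we obtain
$$\Delta g(x_0)=-2\kappa\,p^2D_0^{-N}\,(1-n\cdot e)\ \le\ 0 . \tag{10}$$

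Now let $B\subset\Omega$ be a closed ball. Let $h$ be continuous on $B$ and harmonic in its interior, with $h\le G$ on $\partial B$. Suppose that $G<h$ somewhere in $B$. For small $\varepsilon>0$, the lower semicontinuous function $G-h-\varepsilon|x|^2$ then attains its minimum over $B$ at an interior point $x_0$.

Take the function $g$ constructed for this point. By (9), $g-h-\varepsilon|x|^2$ has a local minimum at $x_0$. By (10), its Laplacian there is negative, which is impossible. So $h\le G$ in $B$, and $G$ is superharmonic. ∎

### 6.2. The inequality

By Theorem 2(a) and (c), there is a measure $\lambda$ on $E$ with $|\lambda|=\Lambda_\infty=L_\infty$ and $V:=U^\lambda\le d_E^{-s}$. Put $q=p/s\in(0,1]$ and $H=V^q$. Then $H\le d_E^{-p}$ on $\mathbb R^N$.

In $\Omega$, write $V_2(x)=\int|x-y|^{-s-2}d\lambda(y)$. Then
$$\Delta V=s(s-p)V_2=(1-q)s^2V_2.$$
The Cauchy–Schwarz inequality gives $|\nabla V|^2\le s^2VV_2$. Equality would force $(x-y)/|x-y|^2$ to be constant for $\lambda$-almost every $y$. Then $\lambda$ would be a point mass, which is impossible because $V$ is bounded. Thus
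$$\Delta H=q(1-q)\,V^{q-2}\big(s^2VV_2-|\nabla V|^2\big)\ge0\quad\text{in }\Omega, \tag{11}$$
with strict inequality when $\alpha<2$.

By Proposition 7 and (11), $G-H$ is superharmonic in $\Omega$. It tends to $0$ at infinity. At each $\xi\in\partial\Omega$,
$$\liminf_{x\to\xi}\,(G-H)(x)\ge G(\xi)-d_E(\xi)^{-p}=0 .$$
The minimum principle gives $G\ge H$ in $\Omega$. By (8),
$$0\le\lim_{x\to\infty}|x|^p\,(G-H)(x)=2^{-p}-|\lambda|^{q}. \tag{12}$$
Hence $\Lambda_\infty=|\lambda|\le2^{-s}$.

### 6.3. The case of equality

Suppose that $\alpha=2$ and $\partial B\subset E\subset B$, where $B$ has radius $r$. Then $\gamma$ is uniform on $\partial B$ with mass $r^p$, and $d_E=2r$ there. So equality holds.

Conversely, suppose that $|\lambda|=2^{-s}$.

**Step 1: $G$ is harmonic and $\alpha=2$.** If $G-H$ were not identically zero, it would be positive throughout $\Omega$. Comparison outside a large ball would then give $G-H\ge\varepsilon|x|^{-p}$ there, for some $\varepsilon>0$. This is impossible, since the limit in (12) is now zero.

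So $G=H$ in $\Omega$. This function is both superharmonic and subharmonic, and hence harmonic. The strict inequality in (11) forces $\alpha=2$.

**Step 2: $D$ is locally constant on the level sets of $u$.** Fix any $x_0\in\Omega$ and use the notation of Proposition 7. By (9), the Hessian of $g-G$ at $x_0$ is positive semidefinite. By (10), its trace is at most zero. So the Hessian vanishes and equality holds in (10). Thus
$$n=e,\qquad Q=\mathrm{Id},\qquad g(x)-G(x)=O(|x-x_0|^3). \tag{13}$$
Moreover,
$$\nabla G(x_0)=\nabla g(x_0)=-pD_0^{-p-1}(1+\kappa)\,n,$$
which is parallel to $\nabla u(x_0)$. Since $x_0$ was arbitrary, $D$ is constant on each connected component of each level set of $u$ in $\Omega$.

**Step 3: the level sets are umbilic.** The level set through $x_0$ has tangent space $e^\perp$ at both $x_0$ and $y_0$. Parametrize it near these points by $h,k\in e^\perp$:
$$x=x_0+h-\tfrac12\langle Ph,h\rangle\,e+O(|h|^3),\qquad y=y_0+k+\tfrac12\langle P'k,k\rangle\,e+O(|k|^3).$$
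Here $P$ and $P'$ are symmetric, and $P$ is the shape operator at $x_0$. Then
$$D_0^2-|x-y|^2=\Theta(h,k)+O(|h|^3+|k|^3),$$
where
$$\Theta(h,k)=D_0\langle Ph,h\rangle+D_0\langle P'k,k\rangle-|h-k|^2 .$$
By Step 2, $|x-y|\le D(x)=D_0$. So $\Theta$ is positive semidefinite.

Since $Q=\mathrm{Id}$, the choice $y=Y(x)$ corresponds to $k=-\kappa h$. For this choice, (13) gives $D_0^2-|x-y|^2=O(|h|^3)$. Hence $\Theta(h,-\kappa h)=0$ for all $h$.

Each point $(h,-\kappa h)$ is therefore a minimum of $\Theta$. The derivative of $\Theta$ in its first variable vanishes there, which gives
$$D_0\,Ph=(1+\kappa)\,h\qquad\text{for all }h\in e^\perp .$$
So every point of every level set of $u$ in $\Omega$ is umbilic.

**Step 4: $K$ is a ball.** A component of $\{u=\frac12\}$ is a compact, connected, totally umbilic hypersurface of dimension at least $2$. It is therefore a sphere; call its center $z_0$.

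The connected set $K$ does not meet this sphere. It cannot lie outside the sphere, since $u$ would then be constant inside, contrary to $\nabla u\ne0$. So $K$ lies inside. By uniqueness for the exterior Dirichlet problem,
$$u(x)=\big(R/|x-z_0|\big)^{p}$$
outside the sphere, for some $R>0$. By analyticity, this formula holds on the connected set $\Omega\setminus\{z_0\}$.

Since $u<1$ on $\Omega$, we get $\overline B(z_0,R)\subset K$. Since $u$ is continuous and equals $1$ on $\partial K$, we get $\partial K\subset\partial B(z_0,R)$. Thus $K=\overline B(z_0,R)$. Finally, $E$ contains all extreme points of its convex hull, so $\partial K\subset E\subset K$. ∎

## References

[CL] C. Clark and R. S. Laugesen, *Brunn–Minkowski inequalities for Riesz capacity in all dimensions*, arXiv:2611.19258.

[F] B. Fuglede, *Le théorème du minimax et la théorie fine du potentiel*, Ann. Inst. Fourier 15 (1965), 65–88.

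[K] H. Kneser, *Sur un théorème fondamental de la théorie des jeux*, C. R. Acad. Sci. Paris 234 (1952), 2418–2420.

[L] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[P] I. E. Pritsker, *Inequalities for sums of Green potentials and Blaschke products*, Bull. Lond. Math. Soc. 43 (2011), 561–575.

[PR] I. E. Pritsker and S. Ruscheweyh, *Inequalities for products of polynomials I*, Math. Scand. 104 (2009), 147–160.

[PS] I. E. Pritsker and E. B. Saff, *Reverse triangle inequalities for potentials*, J. Approx. Theory 159 (2009), 109–127.

[PSW] I. E. Pritsker, E. B. Saff and W. Wise, *Reverse triangle inequalities for Riesz potentials and connections with polarization*, arXiv:1307.6205.

[RR] J.-P. Rosay and W. Rudin, *A maximum principle for sums of subharmonic functions, and the convexity of level sets*, Michigan Math. J. 36 (1989), 95–111.

[We] B. Weinkove, *Convexity of level sets and a two-point function*, arXiv:1701.05820.
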